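# Nash Equilibria of the Energy-Efficient CDMA Game at Every Load: Multiplicity, Convergence and Pareto Optimality

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the uplink game in which each of $K$ CDMA users, with processing gain $N$, chooses a power, a spreading code and a linear receiver to maximize the bits delivered per Joule. Buzzi and Poor stated that the game has a unique Nash equilibrium, which is Pareto-optimal for $K\le N$. We determine all equilibria for arbitrary $K$, $N$, channel gains and power limits, and show that uniqueness fails in general for $K>N$. One equilibrium outcome, given by an explicit formula, is nevertheless distinguished: power control alternated with a whitening of the codes converges to it from almost every initial code set. For $N\ge3$ we give a necessary and sufficient condition for this outcome to be Pareto-optimal, valid at every load, and we show that the restriction on $N$ cannot be lowered to $N\ge2$. The maximal sum utility is also computed when the power limits are large enough.

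## I. Introduction

Energy-efficient power control is commonly modeled as a game whose payoff is throughput divided by transmit power. Matched filters were treated in [2], and the choice of linear receiver was added in [3]. Buzzi and Poor [1] added the choice of spreading code. Their main result [1, Prop. 2] states that the resulting game has a unique Nash equilibrium, and that this equilibrium is Pareto-optimal when $K\le N$. For $K>N$ they describe it as inefficient. They also propose an iteration for reaching it, without a convergence proof.

Existence of an equilibrium was later derived, for a widely-linear version of the game, in [4], using the separable games of Sung, Shum and Leung [5]. When codes are fixed, it is known that equilibria with unconstrained powers can be improved by a joint reduction of power [2], [6].

More is known about code design at *fixed powers*. Optimal codes give orthogonal directions to "oversized" users and a tight frame to the others [7], and the user capacity is found in [8]. The MMSE code iteration of [9] has suboptimal fixed points, which split the users into orthogonal classes and can be escaped by perturbation [10], [11]. For equal powers, the gradient flow of the frame potential reaches a tight frame from almost every start [12]. These results do not cover powers that react to the codes, since the users then no longer minimize a common total mean square error.

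### A. Summary of the results

- We classify all equilibria (Proposition 1). The uniqueness statement of [1] is correct for $K\le N$ and false in general for $K>N$. When the power limits do not bind, we give an exact criterion for uniqueness. For each $N$ it can hold for at most four values of $K>N$ (Proposition 2).
- We single out a *balanced* equilibrium outcome. A deterministic algorithm converges to it from every code set in general position, for all $K$, $N$ and power limits (Proposition 3).
- For $N\ge3$, this outcome is Pareto-optimal if and only if, for every user, the elasticity of the efficiency function is at least the normalized interference (Proposition 4). This replaces the sufficient condition $K\le N$ by an exact one, which many oversaturated systems satisfy. The equivalence fails for $N=2$.
- We compute the maximal sum utility, with no equal-SINR constraint, when the power limits are large enough (Proposition 5).

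### B. Outline of the paper

Section II gives the model and Section III the preliminary results. Sections IV, V and VI treat the equilibrium set, convergence and Pareto optimality. Section VII treats the social optimum, Section VIII evaluates an example, and Section IX concludes.

## II. System Model and Problem Statement

We use the model of [1]. The access point observes

$$\mathbf r=\sum_{k=1}^K\sqrt{p_k}\,h_kb_k\mathbf s_k+\mathbf n\in\mathbb R^N. \tag{1}$$

User $k$ has power $p_k\in[0,P_{k,\max}]$, gain $h_k\ne0$, symbol $b_k=\pm1$ and unit-norm code $\mathbf s_k$. The noise is white with variance $\mathcal N_0/2$. We work with the normalized received power $x_k=2p_kh_k^2/\mathcal N_0\in[0,Q_k]$, where $0<Q_k<\infty$. If $\gamma_k$ is its signal-to-interference-plus-noise ratio (SINR), user $k$ has utility

$$u_k=c_k\frac{f(\gamma_k)}{x_k},\qquad f(\gamma)=(1-e^{-\gamma})^M, \tag{2}$$

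and $u_k=0$ if $x_k=0$. The constant $c_k>0$ is proportional to $h_k^2$. The packet length $M$ is assumed to be at least $3$.

The elasticity

$$\varepsilon(\gamma)=\frac{\gamma f'(\gamma)}{f(\gamma)}=\frac{M\gamma}{e^\gamma-1}$$

decreases strictly from $M$ to $0$. Hence $g(\gamma)=f(\gamma)/\gamma$ increases up to the root $\bar\gamma$ of $\varepsilon(\gamma)=1$ and decreases afterwards. Put $\beta=\bar\gamma/(1+\bar\gamma)$ and $\alpha=K/N$.

### A. The non-cooperative game

Each user chooses its power, code and linear receiver to maximize (2). A receiver affects only its own user, and the MMSE receiver maximizes the SINR. We may therefore fix MMSE receivers and describe a *profile* by the powers $\mathbf x$ and the code matrix $\mathbf S$. Let

$$\mathbf C=\mathbf I+\sum_jx_j\mathbf s_j\mathbf s_j^T,\qquad \mathbf C_k=\mathbf C-x_k\mathbf s_k\mathbf s_k^T,\qquad I_k=\frac1{\mathbf s_k^T\mathbf C_k^{-1}\mathbf s_k}. \tag{3}$$

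Then $\gamma_k=x_k/I_k$. The interference satisfies $I_k\ge1$, with equality exactly when $\mathbf s_k$ is orthogonal to the codes of all other transmitting users. By the matrix inversion lemma,

$$\mathbf s_k^T\mathbf C^{-1}\mathbf s_k=\frac1{I_k+x_k}. \tag{4}$$

The *outcome* of a profile is the list $(x_k,\gamma_k)_{k\le K}$. It determines all utilities. Uniqueness always refers to the outcome, since the codes can be rotated.

## III. Preliminary Results and Concepts

### A. Nash equilibria and stationary profiles

A profile is a Nash equilibrium if no user gains by deviating alone. It is Pareto-optimal if no profile gives every user at least as much and some user more.

Since $u_k=c_kg(\gamma_k)/I_k$, a best response consists of an eigenvector of $\mathbf C_k$ for its smallest eigenvalue, together with the power

$$x_k=\min\{Q_k,\bar\gamma I_k\}. \tag{5}$$

Call a profile *stationary* if, for every $k$, (5) holds and $\mathbf s_k$ is an eigenvector of $\mathbf C$. Every equilibrium is stationary.

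At a stationary profile, $\mathbf s_k$ has eigenvalue $\lambda(k)=I_k+x_k>1$. Let $\lambda_1<\dots<\lambda_r$ be the distinct values of $\lambda(k)$. As in [10], [11], group the users into *classes* $\mathcal K_j=\{k:\lambda(k)=\lambda_j\}$. Let $K_j=|\mathcal K_j|$, and let $\boldsymbol\Pi_j$ project onto the corresponding eigenspace, whose dimension $n_j$ we call the dimension of the class. Then

$$\sum_{k\in\mathcal K_j}x_k\mathbf s_k\mathbf s_k^T=(\lambda_j-1)\boldsymbol\Pi_j,\qquad x_k=\min\{Q_k,\beta\lambda_j\}\quad(k\in\mathcal K_j). \tag{6}$$

The second relation is equivalent to (5) when $I_k=\lambda_j-x_k$. Taking traces gives

$$n_j(\lambda_j-1)=\sum_{k\in\mathcal K_j}\min\{Q_k,\beta\lambda_j\}. \tag{7}$$

Given $n_j$ and $\mathcal K_j$, equation (7) has at most one root. Indeed, after division by $\lambda_j$, its left side is strictly increasing and its right side is nonincreasing.

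### B. Three lemmas

**Lemma 1.** *We have $\bar\gamma>1$, and $(1+\gamma)\varepsilon(\gamma)\ge1+\bar\gamma$ for $0<\gamma\le\bar\gamma$.*

**Proof.** The first claim follows from $\varepsilon(1)>1$. Since $e^y\ge1+y+y^2$ for $y\ge2$, we have $\varepsilon(M-1)\le1$, so $\bar\gamma\le M-1$. The function $M(1+\gamma)-(1+\bar\gamma)(e^\gamma-1)/\gamma$ is concave, is nonnegative at $0$, and vanishes at $\bar\gamma$. It is therefore nonnegative in between. ∎

By the Schur–Horn theorem [17], [7], a positive semidefinite matrix equals $\sum_iw_i\mathbf s_i\mathbf s_i^T$ for some unit vectors if and only if its spectrum majorizes the weights $w_i$, both lists being padded with zeros. We need the following special case.

**Lemma 2.** *Let $\mathbf T$ be positive semidefinite on an $n$-dimensional space, and let $w_i>0$ have sum $\operatorname{tr}\mathbf T$. If the $n-1$ largest eigenvalues of $\mathbf T$ are at least $\max_iw_i$, then $\mathbf T=\sum_iw_i\mathbf s_i\mathbf s_i^T$ for some unit vectors in that space.*

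For an arbitrary profile, put $\mathbf A=\mathbf C-\mathbf I$ and define the *share* of user $k$ as $\theta_k=x_k\mathbf s_k^T\mathbf A^+\mathbf s_k$, where $\mathbf A^+$ is the pseudoinverse. The next lemma is a power-dependent counterpart of the effective-bandwidth bound of [8].

**Lemma 3.** *We have $0\le\theta_k\le1$ and $\sum_k\theta_k=\operatorname{rank}\mathbf A\le\min\{K,N\}$. If $x_k>0$, then $\theta_k>0$ and*

$$I_k\ge1+x_k(1/\theta_k-1), \tag{8}$$

*with equality when $\mathbf s_k$ is an eigenvector of $\mathbf C$.*

**Proof.** Let $\mathbf F$ have columns $\sqrt{x_k}\mathbf s_k$. The shares are the diagonal entries of the orthogonal projection $\mathbf F^T(\mathbf F\mathbf F^T)^+\mathbf F$, which gives the first claims.

If $x_k>0$, then $\mathbf s_k$ lies in the range of $\mathbf A$. On that range $\mathbf C^{-1}=\psi(\mathbf A^+)$, where $\psi(z)=z/(1+z)$ is concave. Jensen's inequality gives $\mathbf s_k^T\mathbf C^{-1}\mathbf s_k\le\psi(\theta_k/x_k)$, with equality for an eigenvector. By (4), this is (8). ∎

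At a stationary profile, $\theta_k=x_k/(\lambda(k)-1)$. The shares in class $j$ sum to $n_j$, and $\theta_k=1$ if and only if $I_k=1$. In particular $K_j\ge n_j$, with equality exactly when every user of the class has $I_k=1$.

## IV. The Set of Nash Equilibria

For $\lambda>1$ let $\varphi_k(\lambda)=\min\{Q_k,\beta\lambda,\lambda-1\}/(\lambda-1)$. This continuous function equals $1$ near $\lambda=1$ and then decreases strictly to $0$. For $K>N$ there is thus a unique $\Lambda>1$ with

$$\sum_{k=1}^K\varphi_k(\Lambda)=N. \tag{9}$$

For $K\le N$ set $\Lambda=1$. Call an equilibrium *balanced* if every user with $I_k>1$ belongs to the lowest class $\mathcal K_1$.

**Proposition 1.**

*(i) A profile is an equilibrium if and only if it is stationary and $I_k\le\lambda_{\min}(\mathbf C)$ for all $k$.*

*(ii) For $K\le N$, the equilibria are the profiles with orthogonal codes and $x_k=\min\{Q_k,\bar\gamma\}$.*

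*(iii) For $K>N$, the equilibrium outcomes are exactly those obtained as follows. Choose a partition $\mathcal K_1,\dots,\mathcal K_r$ of the users, positive integers $n_j$ with sum $N$, and roots $1<\lambda_1<\dots<\lambda_r$ of (7). For $k\in\mathcal K_j$ set $x_k=\min\{Q_k,\beta\lambda_j\}$ and $I_k=\lambda_j-x_k$, and require*

$$1\le I_k\le\lambda_1\qquad\text{for all }k. \tag{10}$$

*Every such choice has $\lambda_1\le\Lambda$.*

*(iv) All balanced equilibria have the same outcome, given by*

$$x_k=\min\{Q_k,\max\{\bar\gamma,\beta\Lambda\}\},\qquad I_k=\max\{1,\Lambda-x_k\}. \tag{11}$$

**Proof.** (i) At a stationary profile, the spectrum of $\mathbf C_k$ is that of $\mathbf C$ with one copy of $\lambda(k)$ replaced by the smaller number $I_k$. This number is the smallest eigenvalue of $\mathbf C_k$ exactly when $I_k\le\lambda_{\min}(\mathbf C)$.

(ii) Since $K-1<N$, every $\mathbf C_k$ has smallest eigenvalue $1$. The equilibria are therefore the profiles satisfying (5) with all $I_k=1$.

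(iii) If $\lambda_{\min}(\mathbf C)=1$ at an equilibrium, then (i) makes all $K$ codes orthogonal, which is impossible. Hence $\sum_jn_j=N$ and $\lambda_{\min}(\mathbf C)=\lambda_1$, and (10) follows from (i).

Conversely, take mutually orthogonal subspaces of dimensions $n_j$. By (10), $x_k\le\lambda_j-1$, so Lemma 2 provides codes satisfying (6). By (i), they form an equilibrium.

Finally, $\theta_k=\varphi_k(\lambda(k))$, so $N=\sum_k\theta_k\le\sum_k\varphi_k(\lambda_1)$. This gives $\lambda_1\le\Lambda$.

(iv) For $K\le N$ use (ii). Let $K>N$. A user outside $\mathcal K_1$ has $1=\theta_k\le\varphi_k(\lambda_1)\le1$. Thus $\theta_k=\varphi_k(\lambda_1)$ for all users, and $\lambda_1=\Lambda$.

A user outside $\mathcal K_1$ has $I_k=1$ and $x_k=\min\{Q_k,\bar\gamma\}>\Lambda-1$. This forces $\beta\Lambda<\bar\gamma$ and gives (11).

A user in $\mathcal K_1$ has $I_k=\Lambda-x_k$ and $x_k=\min\{Q_k,\beta\Lambda\}\le\Lambda-1$. This is (11) if $\beta\Lambda\ge\bar\gamma$. Otherwise $\Lambda-1<\beta\Lambda<\bar\gamma$, so $x_k=Q_k<\bar\gamma$, and (11) holds again. ∎

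The existence of a balanced equilibrium will follow from Proposition 3. We first consider oversaturated systems with large power limits:

$$N<K<N/\beta,\qquad Q_k\ge\frac{\bar\gamma}{1-\beta\alpha}\quad\text{for all }k. \tag{12}$$

The bound $K<N/\beta$ is the condition under which all users can reach $\bar\gamma$ [8].

**Proposition 2.** *Assume (12). Every equilibrium has $\gamma_k=\bar\gamma$ for all $k$. The equilibrium outcomes correspond to the partitions of users and dimensions whose loads $\alpha_j=K_j/n_j$ satisfy*

$$1\le\alpha_1<\dots<\alpha_r\le1+(1-\beta)\alpha_1. \tag{13}$$

*A user in class $j$ has utility $c_kg(\bar\gamma)\,[1-\bar\gamma(\alpha_j-1)]$. The balanced outcome is the case $r=1$.*

*Let $\Delta_n\in\{1,\dots,N\}$ be congruent to $Kn$ modulo $N$. The equilibrium outcome is unique if and only if*

$$\Delta_n\left(\frac1{N-n}+\frac{1-\beta}{n}\right)>N-\beta K\qquad\text{for }n=1,\dots,N-1. \tag{14}$$

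*In particular, it is not unique when $N-\beta K\ge2$.*

**Proof.** The root of (9) is $\Lambda=1/(1-\beta\alpha)$. By Proposition 1(iii), every equilibrium has $\bar\gamma I_k\le\bar\gamma\Lambda\le Q_k$. Hence $\gamma_k=\bar\gamma$ and $x_k=\beta\lambda(k)$. Equation (7) gives $\lambda_j=1/(1-\beta\alpha_j)$, and $I_k=(1-\beta)\lambda_j$. Condition (10) becomes (13), and the utility formula follows.

Conversely, suppose (13) holds. Then $\beta\alpha_r<1$: this follows from (12) if $r=1$, and from $\alpha_r<1+(1-\beta)\alpha_r$ otherwise. Also $\alpha_1\le\alpha$, so $\beta\lambda_j\le\bar\gamma\lambda_1\le\bar\gamma\Lambda\le Q_k$. Thus Proposition 1(iii) applies.

Merging the classes $2,\dots,r$ preserves (13). So uniqueness fails exactly when (13) has a solution with $r=2$. Write $n=n_1$ and $\Delta=Kn-K_1N>0$. Then

$$\alpha_1=\alpha-\frac{\Delta}{nN},\qquad\alpha_2=\alpha+\frac{\Delta}{(N-n)N},$$

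and the last inequality in (13) reads $\Delta\big(\frac1{N-n}+\frac{1-\beta}n\big)\le N-\beta K$. The smallest possible $\Delta$ is $\Delta_n$. For this choice $K_1$ is the largest integer below $Kn/N$, so $K_1\ge n$. This proves the criterion (14).

For the last claim, note that $\beta>1/2$, so $N<K<2N$. Let $d=\gcd(K,N)$ and $b=N/d\ge2$. We have $\Delta_n=d$ for $n=n_0+ib$, $0\le i<d$, with some $1\le n_0<b$. The choice $i=\lfloor(d-1)/2\rfloor$ gives $n\ge d/2$ and $N-n\ge d$. The left side of (14) is then at most $2$. ∎

Uniqueness under (12) thus confines $K$ to an open interval of length $2/\beta<4$. The argument of [1] passes from the uniqueness of the *stable* fixed point of a code iteration to the uniqueness of the equilibrium. An unstable fixed point, however, can still be immune to every unilateral deviation.

## V. A Convergent Algorithm for Power Control and Code Adaptation

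For fixed codes, $I_k=\min\{\mathbf d^T\mathbf C_k\mathbf d:\mathbf d^T\mathbf s_k=1\}$. As a function of $\mathbf x$, it is positive and nondecreasing, and $I_k(a\mathbf x)<aI_k(\mathbf x)$ for $a>1$. By Yates' theorem [16], the iteration $x_k\leftarrow\min\{Q_k,\bar\gamma I_k\}$ therefore converges from any start to a unique fixed point $\mathbf x(\mathbf S)$. Uniqueness and compactness imply that $\mathbf x(\mathbf S)$ is continuous in $\mathbf S$.

The algorithm repeats two steps.

1. Run power control to obtain $\mathbf x=\mathbf x(\mathbf S)$.
2. Update all codes simultaneously by
$$\mathbf s_k\leftarrow\frac{\mathbf C^{-1/2}\mathbf s_k}{\|\mathbf C^{-1/2}\mathbf s_k\|}. \tag{15}$$

Step 2 is the MMSE update of [9] with half the exponent, applied in parallel. Whitening followed by normalization also underlies Tyler's estimator [13] and Forster's transform [14], where there is no noise and the weights are fixed.

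**Proposition 3.** *Let $K$, $N$ and the limits $Q_k$ be arbitrary. Suppose that any $\min\{K,N\}$ of the initial codes are linearly independent. Then every limit point of the profiles produced by Step 1 is a balanced equilibrium. Consequently, the powers, SINRs and utilities converge to those given by (11).*

The hypothesis holds for almost every initial code set. In particular, balanced equilibria exist, and an arbitrarily small perturbation of any other equilibrium leads the algorithm to (11).

**Proof.** *A monotone function.* The profiles $(\mathbf x(\mathbf S),\mathbf S)$ form a compact set on which $x_k\ge\min\{Q_k,\bar\gamma\}$. Hence

$$\Psi=\log\det\mathbf C-\beta\sum_k\log x_k$$

is bounded on this set. We use the Ball–Barthe inequality [15]: if $\sum_i\mathbf v_i\mathbf v_i^T=\mathbf I$ and $t_i>0$, then

$$\log\det\sum_it_i\mathbf v_i\mathbf v_i^T\ge\sum_i\|\mathbf v_i\|^2\log t_i. \tag{16}$$

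To see it, note that a unit eigenvector $\mathbf e$ of the matrix on the left has eigenvalue $\sum_i(\mathbf e^T\mathbf v_i)^2t_i$. Apply concavity of the logarithm and sum over an orthonormal eigenbasis.

Let primes denote the next iterate. Put $\mathbf y_k=\sqrt{x_k}\,\mathbf C^{-1/2}\mathbf s_k$ and $\beta_k=\|\mathbf y_k\|^2$. By (4), $\beta_k=\gamma_k/(1+\gamma_k)$. Also $\mathbf y_k^T\mathbf C\mathbf y_k=x_k$, and

$$\mathbf I=\mathbf C^{-1}+\sum_k\mathbf y_k\mathbf y_k^T,\qquad\mathbf C'=\mathbf I+\sum_k\frac{x_k'}{\beta_k}\mathbf y_k\mathbf y_k^T.$$

Let $(\mu_i,\mathbf e_i)$ be orthonormal eigenpairs of $\mathbf C$. Apply (16) to the vectors $\mathbf e_i/\sqrt{\mu_i}$ with weights $\mu_i$, together with the vectors $\mathbf y_k$ with weights $x_k'/\beta_k$. This gives

$$\log\det\mathbf C'\ge\operatorname{tr}(\mathbf C^{-1}\log\mathbf C)+\sum_k\beta_k\log\frac{x_k'}{\beta_k}.$$

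The same decomposition of $\mathbf I$ gives

$$\log\det\mathbf C=\operatorname{tr}(\mathbf C^{-1}\log\mathbf C)+\sum_k\mathbf y_k^T(\log\mathbf C)\mathbf y_k.$$

Subtracting, we obtain

$$\Psi'-\Psi\ge J+\sum_k(\beta_k-\beta)\log\frac{x_k'}{x_k},\qquad J=\sum_k\Big[\beta_k\log\frac{x_k}{\beta_k}-\mathbf y_k^T(\log\mathbf C)\mathbf y_k\Big]. \tag{17}$$

By (5), either $\beta_k=\beta$, or $\beta_k<\beta$ and $x_k=Q_k\ge x_k'$. So $\Psi'-\Psi\ge J$. By Jensen's inequality, each term of $J$ is nonnegative and vanishes only if $\mathbf s_k$ is an eigenvector of $\mathbf C$. Since $\Psi$ is bounded, $J\to0$. Since $J$ is continuous, every limit point is stationary.

*Convergence of the eigenvalues.* The update map is continuous and fixes stationary profiles. Hence the distance between successive iterates tends to zero, and the set of limit points is connected.

By (7), the continuous quantities $\det\mathbf C$ and $\rho_k=\mathbf s_k^T\mathbf C^{-1}\mathbf s_k$ take only finitely many values on stationary profiles. They are therefore constant on the limit set. Thus $\det\mathbf C\to D$ and $\rho_k\to1/\lambda(k)$, where $D$ and $\lambda(k)$ are the values at any limit point.

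*Exclusion of the other stationary profiles.* Let $\mathcal J$ be any set of $m=\min\{K,N\}$ users, and let $v=\det(\mathbf S_{\mathcal J}^T\mathbf S_{\mathcal J})$ be the Gram determinant of their codes. Initially $v>0$, and always $v\le1$ by Hadamard's inequality.

Since $\mathbf C\succeq\mathbf I$, eigenvalue interlacing shows that the compression of $\mathbf C^{-1}$ to any subspace has determinant at least $1/\det\mathbf C$. Therefore

$$v'=\frac{\det(\mathbf S_{\mathcal J}^T\mathbf C^{-1}\mathbf S_{\mathcal J})}{\prod_{k\in\mathcal J}\rho_k}\ge\frac{v}{\det\mathbf C\,\prod_{k\in\mathcal J}\rho_k}.$$

As $v$ cannot grow geometrically,

$$\prod_{k\in\mathcal J}\lambda(k)\le D\qquad\text{whenever }|\mathcal J|=m. \tag{18}$$

Fix a limit point and choose $n_j$ users from each of its classes. The product of their eigenvalues is exactly $D$. If fewer than $m$ users were chosen, adding others would violate (18). Hence $\sum_jn_j=m$.

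If $K\le N$, it follows that $K_j=n_j$ for all $j$, so all $I_k=1$.

If $K>N$, it follows that $\lambda_{\min}(\mathbf C)=\lambda_1$. Moreover $K_j=n_j$ for $j\ge2$, since otherwise replacing a chosen user of class $1$ by an unchosen user of class $j$ would violate (18). Users outside $\mathcal K_1$ thus have $I_k=1$, and users in $\mathcal K_1$ have $I_k<\lambda_1$.

In both cases, Proposition 1(i) shows that the limit point is an equilibrium, and it is balanced. ∎

## VI. Pareto Optimality at Every Load

The relevant condition on an equilibrium is

$$\varepsilon(\gamma_k)\ge I_k\qquad\text{for all }k. \tag{19}$$

To prove its necessity, we need codes for which a linear deformation changes the power of just one user, to first order. The following lemma is proved in Appendix A.

**Lemma 4.** *Let $n\ge3$, let $\theta_j\in(0,1)$ have sum $n$, and fix an index $k$. There are unit vectors $\mathbf s_j\in\mathbb R^n$ and a symmetric matrix $\mathbf H$ such that*

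$$\sum_j\theta_j\mathbf s_j\mathbf s_j^T=\mathbf I,\qquad\mathbf s_k^T\mathbf H\mathbf s_k=-1,\qquad\mathbf s_j^T\mathbf H\mathbf s_j=0\quad(j\ne k).$$

**Proposition 4.**

*(i) Every equilibrium satisfying (19) is Pareto-optimal.*

*(ii) An equilibrium is not Pareto-optimal if (19) fails for a user that either has $\gamma_k=\bar\gamma$ or lies in a class of dimension at least $3$. In particular, under (12) no equilibrium is Pareto-optimal.*

*(iii) Let $N\ge3$. A balanced equilibrium is Pareto-optimal if and only if (19) holds. With $\Lambda'=1+\frac1N\sum_kQ_k$, this happens if and only if one of the following holds:*

- *(a) $\sum_k\min\{Q_k,\bar\gamma\}\le N\bar\gamma$;*
- *(b) for all $k$, $\ Q_k<\beta\Lambda'$ and $\ \varepsilon\big(Q_k/(\Lambda'-Q_k)\big)\ge\Lambda'-Q_k$.*

Condition (a) contains the case $K\le N$ of [1].

**Proof.** (i) For $x>0$ and $0<\theta\le1$ define

$$\Gamma(x,\theta)=\frac{x}{1+x(1/\theta-1)},\qquad U(x,\theta)=\frac{f(\Gamma(x,\theta))}{x}.$$

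By Lemma 3, $u_k\le c_kU(x_k,\theta_k)$ at every profile with $x_k>0$, with equality at an equilibrium. The function $U$ is strictly increasing in $\theta$, and

$$\frac{\partial\log U}{\partial\log x}=\frac{\varepsilon(\Gamma)}{1+x(1/\theta-1)}-1 \tag{20}$$

is strictly decreasing in $x$.

At the equilibrium, (20) equals $\varepsilon(\gamma_k)/I_k-1\ge0$. If $x_k<Q_k$, then $\varepsilon(\gamma_k)=1\le I_k$, so (20) vanishes. In either case, $x_k$ maximizes $U(\cdot,\theta_k)$ on $(0,Q_k]$.

A profile with $u_k'\ge u_k$ must therefore have $\theta_k'\ge\theta_k$, with strict inequality if $u_k'>u_k$. But the equilibrium shares already sum to $\min\{K,N\}$. By Lemma 3, no Pareto improvement exists.

(ii) Write $\varepsilon_j=\varepsilon(\gamma_j)$, and let $k$ be the user in question. By Lemma 1,

$$\lambda:=\lambda(k)=I_k(1+\gamma_k)>\varepsilon_k(1+\gamma_k)\ge1+\bar\gamma. \tag{21}$$

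Every user in its class thus has $\theta_j\le\beta\lambda/(\lambda-1)<1$.

If $\gamma_k=\bar\gamma$, put $\mathbf H=\mathbf 0$. Otherwise the class has dimension at least $3$. In that case, replace its codes by those of Lemma 4, placed in the same eigenspace, and take $\mathbf H$ from that lemma. This replacement changes neither $\mathbf C$ nor the outcome.

Join two users when their codes are not orthogonal. Let $\mathcal G$ be the connected component of $k$, and let $V$ be the span of its codes. Since $I_k>1$, user $k$ has a neighbor. All other codes are orthogonal to $V$, and $\mathbf C=\lambda\mathbf I$ on $V$. Replace $\mathbf H$ by its compression to $V$, and put $\eta_j=\mathbf s_j^T\mathbf H\mathbf s_j$ for $j\in\mathcal G$. Then $\eta_j=0$ for $j\ne k$, and $\eta_k$ is $0$ or $-1$ in the two respective cases.

Let $d_j$ be the graph distance from $j$ to $k$, and put $t_j=\tau^{1+d_j}$ for a small $\tau>0$. For $j\in\mathcal G$, replace the vector $\sqrt{x_j}\mathbf s_j$ by

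$$(1-\delta t_j/2)\,(\mathbf I+\delta\mathbf H/2)\sqrt{x_j}\,\mathbf s_j.$$

Users outside $\mathcal G$ are unaffected. Denoting derivatives at $\delta=0$ by dots,

$$\dot x_j=x_j(\eta_j-t_j)<0,\qquad\dot{\mathbf C}=(\lambda-1)\mathbf H-\sum_{i\in\mathcal G}t_ix_i\mathbf s_i\mathbf s_i^T.$$

The power limits therefore hold for small $\delta>0$. Since $\mathbf s_j$ is an eigenvector of $\mathbf C$ and $\dot{\mathbf s}_j\perp\mathbf s_j$, equation (4) gives $\dot I_j=\mathbf s_j^T\dot{\mathbf C}\mathbf s_j-\dot x_j$. Substituting into $\dot u_j/u_j=(\varepsilon_j-1)\dot x_j/x_j-\varepsilon_j\dot I_j/I_j$ yields

$$\frac{\dot u_j}{u_j}=\Big(\frac{\varepsilon_j}{I_j}-1\Big)\eta_j-(\varepsilon_j-1)t_j+\frac{\varepsilon_j}{I_j}\sum_{i\in\mathcal G\setminus\{j\}}t_ix_i(\mathbf s_i^T\mathbf s_j)^2. \tag{22}$$

For $j\ne k$, the first term vanishes and the second is $O(\tau^{1+d_j})$. A neighbor closer to $k$ contributes a positive multiple of $\tau^{d_j}$ to the third. So (22) is positive for small $\tau$.

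For $j=k$ with $\gamma_k=\bar\gamma$, the first two terms vanish and the third is positive. For $j=k$ in the other case, the first term is a positive constant and the rest is $O(\tau)$.

Every user in $\mathcal G$ therefore gains for small $\tau$ and then small $\delta>0$. Under (12), all users have $\gamma_k=\bar\gamma$ and some user has $I_k>1$, so this conclusion applies.

(iii) Suppose (19) fails for user $k$ at a balanced equilibrium. Then $I_k>\varepsilon_k\ge1$, so $K>N$ and $k\in\mathcal K_1$. By (21), $\Lambda>1+\bar\gamma$. A user in a higher class would have eigenvalue $1+x_j\le1+\bar\gamma$, which is impossible. There is thus a single class, of dimension $N\ge3$, and (ii) applies. Together with (i), this proves the equivalence with (19).

Evaluating the left side of (9) at $1+\bar\gamma$ shows that (a) is equivalent to $\Lambda\le1+\bar\gamma$. By the preceding paragraph, (a) implies (19).

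Suppose (a) fails. Then there is a single class, and $I_k\ge(1-\beta)\Lambda>1$ for all $k$. Condition (19) forces $\gamma_k<\bar\gamma$, hence $x_k=Q_k<\beta\Lambda$, for all $k$. Then (7) gives $\Lambda=\Lambda'$, and (19) becomes (b).

Conversely, if (a) fails and (b) holds, then $\Lambda'>1+\bar\gamma$ and $\Lambda'$ solves (9). By (11), condition (b) then gives (19). ∎

Appendix B shows that part (iii) is false for $N=2$.

## VII. Socially Optimum Solution

In [1] the sum utility is maximized under an equal-SINR constraint. The share bound also solves the problem without that constraint.

**Proposition 5.** *Let $\mathcal T$ consist of $\min\{K,N\}$ users with the largest $c_k$. Every profile satisfies*

$$\sum_ku_k\le g(\bar\gamma)\sum_{k\in\mathcal T}c_k. \tag{23}$$

*The bound is attained if $Q_k\ge\bar\gamma$ for $k\in\mathcal T$. Under (12), the ratio of the balanced sum utility to the optimum is exactly*

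$$[1-\bar\gamma(\alpha-1)]\,\frac{\sum_kc_k}{\sum_{k\in\mathcal T}c_k}.$$

**Proof.** Consider a user with $x_k>0$, and put $t=1/\theta_k\ge1$ and $\gamma=\gamma_k$. By (8), $1/x_k\le1+1/\gamma-t$. Hence

$$\frac{u_k}{c_k\theta_k}\le f(\gamma)\,t\,(1+1/\gamma-t).$$

If $\gamma\ge1$, the right side is at most $g(\gamma)$, because $t(1+1/\gamma-t)-1/\gamma=(t-1)(1/\gamma-t)\le0$.

If $\gamma<1$, it is at most $f(\gamma)(1+\gamma)^2/(4\gamma^2)$. This function has elasticity $\varepsilon(\gamma)-2/(1+\gamma)$, which is positive on $(0,1]$ by Lemma 1. It is therefore at most its value $g(1)$ at $\gamma=1$.

Thus $u_k\le c_k\theta_kg(\bar\gamma)$ for every user, and (23) follows from Lemma 3. Equality holds when the users in $\mathcal T$ have orthogonal codes and $x_k=\bar\gamma$ while the others are silent. The ratio follows from Proposition 2. ∎

## VIII. Numerical Results

We evaluate the formulas for the oversaturated parameters used in [1]: $N=64$, $K=70$ and $M=120$, so that $\bar\gamma\approx6.689$.

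Assume first (12). At the balanced equilibrium, each user obtains $0.373$ times its interference-free utility $c_kg(\bar\gamma)$. Now give any $17$ users private dimensions, and let the other $53$ share the remaining $47$. Since $53/47\approx1.1277$ is below $2-\beta\approx1.1301$, this is also an equilibrium, and the two groups obtain the fractions $1$ and $0.146$. By Proposition 5, the balanced sum utility lies between $37\%$ and $41\%$ of the unconstrained optimum.

Assume instead a common limit $Q_k=Q$. Proposition 4 shows that the balanced equilibrium is Pareto-optimal exactly when $Q\le Q_0$, where $12.5<Q_0<12.6$. At this threshold the common SINR solves $\gamma f'(\gamma)[1-\gamma(\alpha-1)]=f(\gamma)$, which is the equation for the equal-SINR optimum in [1].

## IX. Conclusion

The equilibrium outcome of the single-cell game is unique for $K\le N$ but not in general. The balanced outcome is the one reached from almost every start by power control and whitening, and for $N\ge3$ its Pareto optimality is decided by (19).

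Two matters are not settled here. Proposition 4 does not decide Pareto optimality when (19) fails only for power-limited users in classes of dimension one or two. Proposition 3 concerns the update (15), and makes no claim about the alternation proposed in [1] or about unmodified best-response dynamics.

## Appendix A

We prove Lemma 4. Fix a plane $P\subset\mathbb R^n$, and let $\boldsymbol\Pi$ project onto $P^\perp$. Given $a_1,a_2\in(0,1)$ with $\theta_k+a_1+a_2=2$, Lemma 2 provides unit vectors in $P$ with

$$\theta_k\mathbf s_k\mathbf s_k^T+a_1\mathbf v_1\mathbf v_1^T+a_2\mathbf v_2\mathbf v_2^T=\mathbf I-\boldsymbol\Pi.$$

No two of these vectors are parallel, since otherwise the third weight would equal $1$.

Let $\mathbf w_i\in P$ be a unit vector orthogonal to $\mathbf v_i$, and put

$$\mathbf H=-\frac{\mathbf w_1\mathbf w_2^T+\mathbf w_2\mathbf w_1^T}{2(\mathbf w_1^T\mathbf s_k)(\mathbf w_2^T\mathbf s_k)}.$$

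Then $\mathbf s_k^T\mathbf H\mathbf s_k=-1$, and the quadratic form of $\mathbf H$ vanishes on the hyperplanes $\mathbf w_1^\perp$ and $\mathbf w_2^\perp$. It remains to decompose $a_1\mathbf v_1\mathbf v_1^T+a_2\mathbf v_2\mathbf v_2^T+\boldsymbol\Pi$ with the weights $\theta_j$, $j\ne k$, using vectors in these hyperplanes.

*Case 1: some $j\ne k$ has $\theta_j>1-\theta_k$.* Take $a_1=\theta_j$ and $\mathbf s_j=\mathbf v_1$. Lemma 2 decomposes $a_2\mathbf v_2\mathbf v_2^T+\boldsymbol\Pi$ with the remaining weights inside $\mathbf w_2^\perp$.

*Case 2: $\theta_j\le1-\theta_k$ for all $j\ne k$.* Take $a_1=a_2=a=1-\theta_k/2$, which exceeds all these weights. Collect weights one at a time until their sum reaches $a$. The sum is then $a+z$ with $0\le z<1$. Choose a unit vector $\mathbf e\in P^\perp$, which exists because $n\ge3$.

Lemma 2 decomposes $a\mathbf v_1\mathbf v_1^T+z\mathbf e\mathbf e^T$ with the collected weights, inside $\operatorname{span}\{\mathbf v_1,\mathbf e\}\subset\mathbf w_1^\perp$. It also decomposes $a\mathbf v_2\mathbf v_2^T+\boldsymbol\Pi-z\mathbf e\mathbf e^T$ with the other weights, inside $\mathbf w_2^\perp$. In each application the traces agree, and at most one eigenvalue is below $a$. ∎

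## Appendix B

We give a Pareto-optimal balanced equilibrium with $N=2$ that violates (19).

Let $M=120$, $K=6$, $Q_6=q$, and $Q_1=\dots=Q_5=Q=(258-q)/5$, with $q>0$ small. Then $\Lambda=130$ and $x_k=Q_k$. User $6$ violates (19), because $I_6=130-q>120>\varepsilon(\gamma_6)$. For $j\le5$, as $q\to0$, we have $I_j\to78.4$ while $\varepsilon(\gamma_j)$ tends to about $84.8$.

Suppose a primed profile gives every user at least its equilibrium utility. Put $\delta=q-x_6'$, $\sigma=\theta_6-\theta_6'$ and $\omega=\delta+\sigma$. All implied constants below are independent of $q$ and of the primed profile.

*The five strong users barely move.* For $j\le5$, the proof of Proposition 4(i) gives $\theta_j'\ge\theta_j$. The derivative (20) at $\theta_j$ is bounded below by a positive constant on $(0,Q]$. Also, $\partial\log U/\partial\theta=\varepsilon(\Gamma)\Gamma/\theta^2$ is bounded for $\theta\ge\theta_j$. Hence $0\le\log(Q/x_j')=O(\theta_j'-\theta_j)$. Lemma 3 gives $\sum_{j\le5}(\theta_j'-\theta_j)\le\sigma$. Thus $0\le\sigma,\delta\le q$, and

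$$x_j'=Q+O(\sigma),\qquad\theta_j'=\theta_j+O(\sigma),\qquad\gamma_j'\ge\gamma_j-O(\sigma)\qquad(j\le5).$$

*The covariance barely moves.* The matrix $\mathbf A'$ has rank $2$. Write its eigenvalues as $\ell(1\pm\kappa)$, with $\ell=129+O(\omega)$ and $0\le\kappa<1$. We have

$$\operatorname{tr}\mathbf A'(\mathbf I+\mathbf A')^{-1}=\sum_j\frac{\gamma_j'}{1+\gamma_j'}\ge\frac{258}{130}-O(q).$$

Strict concavity of $z/(1+z)$ then gives $\kappa\to0$, uniformly as $q\to0$.

Write $\mathbf s_j'=(\cos(\phi_j/2),\sin(\phi_j/2))$ in an eigenbasis of $\mathbf A'$. For $j\le5$,

$$\frac{1-\kappa\cos\phi_j}{\ell(1-\kappa^2)}=\frac{\theta_j'}{x_j'}=\frac1{129}+O(\sigma),$$

so $\kappa\cos\phi_j=O(\omega+\kappa^2)$. The off-diagonal entry of $\mathbf A'$ vanishes, so $\sum_{j\le5}\sin\phi_j=O(q)$. Five numbers with moduli in $[0.95,1]$ have a sum of modulus at least $0.85$. Hence $|\cos\phi_j|>0.3$ for some $j\le5$. It follows that $\kappa=O(\omega)$ and $\mathbf C'=130\,\mathbf I+O(\omega)$.

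*The weak user cannot lower its power.* We now have $\theta_6'=(q-\delta)(1/129+O(\omega))$. Thus $\sigma=\delta/129+O(q\omega)$, and so $\omega=O(\delta)$. By (4), $I_6'=I_6+O(\delta)$. Since $2\le\varepsilon\le120$ near $0$,

$$u_6'/u_6\le(1-\delta/q)(1+O(\delta)).$$

For small $q$, this is less than $1$ unless $\delta=0$. Hence $\omega=0$, $\mathbf x'=\mathbf x$ and $\mathbf C'=\mathbf C$, and all utilities are unchanged. The equilibrium is Pareto-optimal. ∎
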